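\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Random walks on cosets of arithmetic groups]{An elementary proof of
Jouve's theorem on random walks on cosets of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

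\begin{abstract}
Jouve showed that a random walk on a coset of $SL(N,\Z[1/\Pp])$, or of the
spinorial kernel of an indefinite orthogonal group, has a characteristic
polynomial with maximal Galois group, and satisfies other generic properties,
outside an event of exponentially small probability. We give a short proof
based on counting and linear algebra. It does not appeal to Property $(T)$,
Selberg's theorem, strong approximation, the Weil or Lang--Weil estimates, or
the structure theory of algebraic groups.
\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

A long product of random generators of an arithmetic group should show no
arithmetic coincidence: its characteristic polynomial should factor as little as
possible, and none of its entries should be a square. Rivin~\cite{Ri} and
Kowalski~\cite[Chap.~7]{Ko} proved statements of this kind for $SL(N,\Z)$ and
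$Sp(2g,\Z)$. Jouve~\cite{J} extended them to the cosets of $H$ in $G$, in the
following two cases.

\begin{itemize}
\item[(L)] $G=GL(N,A)$ and $H=SL(N,A)$, where $N\ge2$, $A=\Z[1/\Pp]$, and $\Pp$
is a set of primes whose complement has positive density.
\item[(O)] $G=SO(Q,\Z)$ and $H=\Omega(Q,\Z)$ is the kernel of the spinor norm,
where $Q$ is a nondegenerate indefinite integral quadratic form in $N\ge5$
variables. Here $A=\Z$ and $\Pp=\emptyset$.
\end{itemize}
We say that a set of primes $\Lambda$ has \emph{positive density} if
$\sum_{\ell\in\Lambda}\ell^{-s}\gg\log\frac1{s-1}$ as $s\to1^+$. This holds if
its natural density or its Dirichlet density is positive.

Let $S$ be a symmetric generating set of $H$, possibly infinite, and let
$p_s=p_{s^{-1}}>0$ be weights with sum $1$. For $\alpha\in G$ put
$X_k=\alpha\xi_1\cdots\xi_k$, where the $\xi_i$ are independent with law
$(p_s)$. The \emph{reduced characteristic polynomial} $f_g$ of a matrix $g$ is
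$\det(T-g)$, divided by $T-1$ in case (O) with $N$ odd. Here is a sample of the
main result.

\begin{theorem}\label{sample}
There is a $\beta>0$, depending only on $G$, $S$ and $(p_s)$, such that for all
$\alpha\in G$ and $k\ge1$,
$$
\PP(f_{X_k}\text{ is reducible})\le 2e^{-\beta k},\qquad
\PP(\text{some entry of $X_k$ is a square in $A$})\le 2e^{-\beta k}.
$$
\end{theorem}

The full result is Theorem~\ref{main}, which treats Galois groups and first
order formul\ae. It is the main theorem of~\cite{J} (Theorem~17 in the arXiv
version of 2008, to which we refer throughout), without the hypotheses made there
that $S$ satisfies a relation of odd length and that $N\ge6$ in case (O). Read
literally, that statement fails in three respects. The maximal Galois group is
half as large as stated when $N$ is even and $(-1)^{N/2}\det Q$ is a square; the
formula must be preserved by reduction modulo primes; and the implied constant
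must depend on the formula. We state the theorem with these corrections, and show
that none of them can be omitted.

\medskip
The proof in~\cite{J} combines a representation-theoretic large sieve, Selberg's
theorem, Property $(T)$, strong approximation, and a long study of reciprocal
polynomials that uses the Riemann Hypothesis over finite fields. Lubotzky and
Meiri~\cite{LM} reduced the sieve to Chebyshev's inequality. Results for much more
general finitely generated groups are due to Jouve, Kowalski and
Zywina~\cite{JKZ}, Lubotzky and Rosenzweig~\cite{LR}, and Bary-Soroker and
Garzoni~\cite{BG}. These proofs all quote strong approximation and a theorem on
expansion. For the local densities they use reductive group schemes, the
Lang--Steinberg theorem or the Lang--Weil estimates.

We keep the usual plan, which goes back to Gallagher~\cite{Ga}, and remove these
inputs. Section~\ref{mixing} proves that the walk equidistributes exponentially
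fast modulo squarefree integers. For $SL(2)$ this comes from counting lattice
points in a rectangle, and the other groups follow by an explicit factorisation
over $\F_\ell$. The surjectivity of reduction and the independence of different
primes are consequences of this estimate, so they need no separate proof.
Section~\ref{local} obtains all the densities needed for Galois groups, in both
cases and for every coset, from the surjectivity of the norm in finite fields.
The theorem is deduced in Section~\ref{proofs}, using a half-page sieve given in
the appendix. Only textbook facts on primes, quadratic forms, finite groups and
Galois groups are quoted. The sources of the ideas are given where they are used.

\medskip\noindent\textbf{Notation.}
A prime $\ell$ is \emph{good} if $\ell\notin\Pp$ and $\ell>\ell_0$, where $\ell_0$
is large in terms of $G$ and $S$. Let $G_\ell$ be $GL(N,\F_\ell)$ or
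$SO(Q,\F_\ell)$, and let $\rho_\ell:G\to G_\ell$ be reduction. In case (L),
$\theta$ denotes the determinant. In case (O), $\sigma_x$ is the reflection in an
anisotropic vector $x$, and $\theta$ is the spinor norm:
$\theta(\sigma_{x_1}\cdots\sigma_{x_j})=\prod Q(x_i)$ modulo squares. We also put
$B(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $H_\ell$ be the kernel of $\theta$ on $G_\ell$, and
let $Y_\ell=\rho_\ell(\alpha)H_\ell$. For squarefree $q$, the symbols
$H_q,Y_q,\rho_q$ denote the products over $\ell\mid q$.

For $\ell\nmid2\det B$, every isometry of $(\Z_\ell^N,Q)$ is a product of
reflections $\sigma_x$ with $x\in\Z_\ell^N$ and $Q(x)$ a unit~\cite[\S92]{OM}.
Hence $\rho_\ell(H)\subset H_\ell$. It also follows that spinor norms of elements
of $G$ have even valuation at these primes, so $H$ has finite index in $G$ in case
(O).

\section{Estimates for the walk modulo $q$}\label{mixing}

\subsection{The group $SL(2)$}

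The next lemma is a form of Property $(\tau)$. Its proof plays a count of lattice
points against large multiplicities, as Sarnak and Xue do~\cite{SX}; see also
\cite{Gam}, \cite[\S2]{GK}, and \cite{DSV} for quaternion groups. The pointwise
bound~\eqref{pointwise} takes the place of the spectral theory of the Laplacian.
It comes from using $1/|v|$, which underlies Harish-Chandra's function, as a drift
function in the manner of~\cite{EM}.

\begin{lemma}\label{sl2}
Let $\Delta$ have finite index in $SL(2,\Z)$. There is a finite set
$\Sigma\subset\Delta$ such that, if $q$ is squarefree with all prime factors large
enough, then for every finite dimensional unitary representation $\pi$ of
$SL(2,\Z/q\Z)$ and every vector $w$,
$$
\max_{g\in SL(2,\Z/q\Z)}\|\pi(g)w-w\|\le4\max_{g\in\Sigma}\|\pi(g)w-w\|.
$$
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on
$\Sigma=\{g\in\Delta:\|g\|\le R\}$, where $\|\cdot\|$ is the Euclidean operator
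norm and $R$ is large. It is symmetric, since $\|g^{-1}\|=\|g\|$. Every primitive
$a\in\Z^2$ is the first row of an element of $SL(2,\Z)$ of norm at most $2|a|$,
and $\Delta$ has finite index, so $|\Sigma|\gg R^2$.

\emph{Step 1: a pointwise bound.} Let $v\in\R^2$ be a unit vector. We claim that
$O(Rt)$ elements $g\in\Sigma$ satisfy $|gv|\le t$. The rows of such a $g$ lie in a
rectangle of area $4Rt$ centred at $0$. If there is one such $g$, then consecutive
primitive vectors of the rectangle, in angular order, form with $0$
non-overlapping triangles of area at least $1/2$. So there are at most $8Rt$
choices for the longer row, and then $\det g=1$ leaves $O(1)$ choices for the
shorter one. This proves the claim.

Summing over dyadic $t$ between $1/R$ and $R$ gives
$\sum_g\mu(g)|gv|^{-1}\ll R^{-1}\log R$. Fix $R\ge2^{15}$ so large that this sum
is at most $\kappa=R^{-23/24}$ for all unit $v$. By homogeneity and iteration,
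$\sum_g\mu^{*j}(g)|gv|^{-1}\le\kappa^j$. Given $g$, choose $v$ with
$|gv|=1/\|g\|$ and keep only the term $g$. We obtain
\begin{equation}\label{pointwise}
\mu^{*j}(g)\le\kappa^j/\|g\|.
\end{equation}

\emph{Step 2: the return probability.} Let $\Gamma(q)$ be the kernel of reduction
modulo $q$. We count the
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(q)$ with
$\|g\|\le t$, where $1\le t\le q^3$. As $a\equiv1\pmod q$ and
$ad=1+bc\equiv1\pmod{q^2}$, there are $\ll(1+t/q)(1+t/q^2)\ll t$ pairs $(a,d)$.
If $ad\ne1$, the divisor bound leaves $O_\eps(q^\eps)$ pairs $(b,c)$. The case
$ad=1$ contributes $O(t)$ matrices in all. The total is $O_\eps(q^\eps t)$, so
$$
\sum_{g\in\Gamma(q),\ \|g\|\le q^3}\|g\|^{-1}\ll q^{1/8}.
$$
Let $j$ be the largest even integer with $R^j\le q^3$. Then $\mu^{*j}$ is
supported on $\|g\|\le q^3$, and $\kappa^j\ll_Rq^{-3+1/8}$. By~\eqref{pointwise},
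$\mu^{*j}(\Gamma(q))\ll_Rq^{-3+1/4}$.

\emph{Step 3: multiplicity.} Let $\pi$ be irreducible and nontrivial. It is a
tensor product of representations of the groups $SL(2,\F_\ell)$, $\ell\mid q$.
Replacing $q$ by a divisor, we may assume that all the factors are nontrivial. By
Frobenius's bound each has dimension at least $(\ell-1)/2\ge\sqrt\ell$, so
$\dim\pi\ge\sqrt q$. Since $\mu$ is symmetric and $j$ is even, taking the trace of
$\mu^{*j}$ in the regular representation gives
$$
\sqrt q\,\|\pi(\mu)\|^j\le q^3\mu^{*j}(\Gamma(q))\ll_Rq^{1/4}.
$$
As $q$ is large, $j\ge2$ and $\|\pi(\mu)\|^j\le q^{-1/5}\le R^{-j/15}$. Thus
$\|\pi(\mu)\|\le1/2$.

To prove the lemma we may assume that $w$ is orthogonal to the invariant vectors.
Then $\|\pi(\mu)w-w\|\ge\|w\|/2$, while $\|\pi(g)w-w\|\le2\|w\|$ for all $g$.
\end{proof}

\subsection{From $SL(2)$ to $H$}

Expansion passes from subgroups to any bounded product of them, a principle used
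in~\cite{Sh} and~\cite{KLN}. Lubotzky~\cite{Lu} wrote finite simple groups of Lie
type of bounded rank, other than the Suzuki groups, as bounded products of copies
of $SL(2)$, by a model-theoretic argument. We need copies defined over $\Q$, and
they can be written down.

\begin{lemma}\label{product}
There are homomorphisms $\iota_1,\dots,\iota_K$ from $SL(2)$ to $SL(N)$
(resp.\ $SO(Q)$), given by polynomials with rational coefficients, such that for
all large $\ell$
$$
H_\ell=\iota_1(SL(2,\F_\ell))\cdots\iota_K(SL(2,\F_\ell)).
$$
Moreover $H_\ell$ is transitive on the nonzero vectors of $\F_\ell^N$ (resp.\ on
the nonzero vectors with any given value of $Q$).
\end{lemma}

\begin{proof}
In case (L) this is Gaussian elimination. In case (O), Meyer's theorem says that
an indefinite form in at least five variables has a nontrivial rational
zero~\cite[Chap.~IV]{Se}. So in suitable rational coordinates
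$Q(a,w,b)=ab+Q(w)$, where $w$ lies in a space $V$ with orthogonal basis
$v_1,\dots,v_{N-2}$. For $v\in V$ consider the Eichler transformations
\begin{align*}
u(v)&:(a,w,b)\mapsto(a-B(w,v)-bQ(v),\ w+bv,\ b),\\
u'(v)&:(a,w,b)\mapsto(a,\ w+av,\ b-B(w,v)-aQ(v)).
\end{align*}
They are isometries, and $u,u'$ are homomorphisms. Put $c=Q(v_i)$ and identify
$(a,xv_i,b)$ with
$Z=\left(\begin{smallmatrix}-a/c&x\\x&b\end{smallmatrix}\right)$, so that
$Q=-c\det Z$. Let $\iota_i(\gamma)$ act by $Z\mapsto\gamma Z\,{}^t\gamma$ and fix
the other $v_j$. The two elementary subgroups of $SL(2)$ map onto $\{u(tv_i)\}$
and $\{u'(tv_i)\}$.

Now work over $\F_\ell$, and let $\U$ be the set of all $u(v)$ and $u'(v)$. These
have odd order, so $\U\subset H_\ell$. Since the $\iota_i$ may be repeated in our
list, the first assertion will follow from $H_\ell=\U^{6N+6}$.

Let $x=(a,w,b)\ne0$. Some $u(v)$ makes $a\ne0$. As $V$ represents every element
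of $\F_\ell$, some $u'(v)$ then makes $Q(w)=Q(x)-a$, which forces $b=1$. Finally
$u(-w)$ brings us to $y=(Q(x),0,1)$. So $x=hy$ with $h\in\U^3$, which proves
transitivity.

Let $O_2$ be the orthogonal group of the plane $w=0$, acting trivially on $V$. It
is generated by the exchange of $a$ and $b$ and by the maps
$m_s:(a,w,b)\mapsto(sa,w,b/s)$, so it normalises $\U$. If $Q(x)\ne0$, then
$\sigma_y\in O_2$, and
\begin{equation}\label{reflection}
\sigma_x=h\sigma_yh^{-1}\in\U^6\sigma_y.
\end{equation}
By the Cartan--Dieudonn\'e theorem, each $g\in H_\ell$ is a product of at most $N$
reflections. Hence $g\in\U^{6N}m$ for some $m\in O_2\cap H_\ell$. Thus
$m=m_s=\sigma_{(s,0,1)}\sigma_{(1,0,1)}$, and $s=\theta(m)$ is a square, say
$t^2$. Applying~\eqref{reflection} to $x=(t,0,1/t)$ gives
$m=\sigma_x\sigma_{(1,0,1)}\in\U^6$.
\end{proof}

\begin{proposition}\label{equi}
There is an $\eta>0$, depending only on $G$, $S$ and $(p_s)$, such that for every
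product $q$ of distinct good primes and every function $\psi$ of mean zero on
$Y_q$,
$$
|\EE\,\psi(\rho_q(X_k))|\le q^{N^2/2}e^{-\eta k}\max|\psi|.
$$
In particular $\rho_q(H)=H_q$.
\end{proposition}

\begin{proof}
The subgroup $H'$ generated by the $s^{-1}t$, for $s,t\in S$, has index at most
$2$ in $H$. So it meets $SL(N,\Z)$ (resp.\ $SO(Q,\Z)$) in a subgroup of finite
index. Each $\iota_i$ is polynomial with $\iota_i(1)=1$, so it maps some principal
congruence subgroup to integral matrices. Therefore
$\Delta=SL(2,\Z)\cap\bigcap_i\iota_i^{-1}(H')$ has finite index in $SL(2,\Z)$.
Take $\Sigma$ from Lemma~\ref{sl2}. Write the finitely many elements of the sets
$\iota_i(\Sigma)$ as words of length at most $C$ in the $s^{-1}t$, with $s,t$ in a
finite set $S_0\subset S$.

Let $\pi$ be the action of $H_q$, and so of $H$, on $L^2(Y_q)$ by right
translation. Put $d(h)=\|\pi(h)\psi-\psi\|$, so that $d(hh')\le d(h)+d(h')$. The
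average of $\pi(h)\psi$ over $H_q$ is $0$. Lemmas~\ref{product} and~\ref{sl2}
therefore give
$$
\|\psi\|\le\max_{h\in H_q}d(h)\le4K\max_{i,\ \gamma\in\Sigma}d(\iota_i(\gamma))
\le4KC\max_{s,t\in S_0}d(s^{-1}t).
$$
So the operator $M=\sum_sp_s\pi(s)$ satisfies
$$
\|M\psi\|^2=\|\psi\|^2-\tfrac12\sum_{s,t\in S}p_sp_t\,d(s^{-1}t)^2
\le e^{-2\eta}\|\psi\|^2,
$$
with $\eta>0$ independent of $\alpha$, $q$ and $\psi$. As $M\psi$ again has mean
zero, we can iterate. The bound follows, because
$\EE\,\psi(\rho_q(X_k))=(M^k\psi)(\rho_q(\alpha))$ and $|Y_q|\le q^{N^2}$. Letting
$k\to\infty$ shows that the walk reaches every point of $Y_q$.
\end{proof}

\section{Local densities}\label{local}

\subsection{Matrices with prescribed Frobenius}

Put $r=N$ in case (L). In case (O) put $r=\lfloor N/2\rfloor$ and
$D=(-1)^r\det Q$. In the latter case the $2r$ roots of $f_g$ are stable under
inversion and have product $1$, so $1$ and $-1$ have even multiplicity. If $f_g$
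is separable, its roots therefore form $r$ pairs $\{x,1/x\}$.

A \emph{type} is a partition $(\lambda_i)$ of $r$, together, in case (O), with a
sign $\eps_i$ for each part. We say that $g\in G_\ell$ has this type if $f_g$ is
separable and Frobenius permutes its roots (resp.\ its pairs of roots) in cycles
of lengths $\lambda_i$. In case (O) we also require
$x^{\ell^{\lambda_i}}=x^{\eps_i}$ for the roots $x$ in the $i$-th cycle.

As in~\cite[\S4]{JKZ}, we count such elements by conjugating a torus. The tori are
built from trace forms, as in~\cite{Ba}. Formula~\eqref{norm} below, which in case
(O) is related to Zassenhaus's formula~\cite{Za}, shows that they meet every
coset.

\begin{proposition}\label{types}
Let $\ell$ be good and fix a type. In case (O) with $N$ even, assume that
$\prod\eps_i=\left(\frac D\ell\right)$. Then at least $|Y_\ell|/(2\cdot N!)$
elements of $Y_\ell$ have this type.
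\end{proposition}

\begin{proof}
Let $F=\prod_i\F_{\ell^{\lambda_i}}$. Norms and traces are taken down to
$\F_\ell$. We first construct a product of finite fields $E$ and a homomorphism
$t:E^\times\to G_\ell$ such that
\begin{equation}\label{norm}
\theta(t(z))=\Nm_E(z).
\end{equation}
In case (L), take $E=F\simeq\F_\ell^N$ and let $t(z)$ be multiplication by $z$.

In case (O), choose $\nu\in F^\times$ whose $i$-th component is a square exactly
when $\eps_i=1$. Let $E=F\oplus F\omega$, with $\omega^2=\nu$ and conjugation
$\bar\omega=-\omega$. Give $E$ the quadratic form
$\Tr_F(x\bar x)=\Tr_F(a^2)-\Tr_F(\nu b^2)$, where $x=a+b\omega$. For
$c\in F^\times$, the determinant of the form $\Tr_F(ca^2)$ on $F$ is $\Nm_F(c)$
times that of $\Tr_F(a^2)$. So $E$ has determinant $(-1)^r\Nm_F(\nu)$ modulo
squares, and $\Nm_F(\nu)$ has quadratic character $\prod\eps_i$. Forms over
$\F_\ell$ are classified by dimension and determinant. We may thus identify
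$(\F_\ell^N,Q)$ with $E$ if $N$ is even, and with the orthogonal sum of $E$ and a
line if $N$ is odd. Let $t(z)$ multiply $E$ by $z/\bar z$ and fix the line. This is
an isometry of determinant $1$.

The spinor norm of an involution is the determinant of the form on its
$(-1)$-eigenspace. On $E$, the map $t(z)$ is the product of the involutions
$x\mapsto z\bar x/\bar z$ and $x\mapsto\bar x$, whose $(-1)$-eigenspaces are
$z\omega F$ and $\omega F$. The ratio of their determinants is
$\Nm_F(z\bar z)=\Nm_E(z)$. This proves~\eqref{norm}.

From here on the two cases are alike. Let $n=\dim E$ and
$\mathcal T=t(E^\times)$. The eigenvalues of $t(z)$ on $E$ are the $\chi(z)$
(resp.\ $\chi(z)/\chi(\bar z)$), where $\chi$ runs over the $n$ homomorphisms
$E\to\overline{\F}_\ell$. Call $z$ and $t(z)$ \emph{regular} if these eigenvalues
are distinct. Frobenius then permutes them as it permutes the $\chi$, so $t(z)$ has
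the given type. The $\chi$ are independent linear forms. Hence the irregular $z$
are zeros of a nonzero polynomial of degree at most $N^2$, and they make up a
proportion $O_N(1/\ell)$ of $E^\times$.

The norm $E^\times\to\F_\ell^\times$ is onto. So by~\eqref{norm},
$|\mathcal T\cap Y_\ell|/|\mathcal T|=|Y_\ell|/|G_\ell|$, and the coset
$Z=t^{-1}(Y_\ell)$ contains a fibre of the norm. Since $\Nm_E(cz)=c^n\Nm_E(z)$ for
$c\in\F_\ell^\times$, the cosets $cZ$ cover at least $1/n$ of $E^\times$. They all
contain the same number of irregular elements. As $\ell$ is large, at least half
of $Z$ is regular, and hence so is at least half of $\mathcal T\cap Y_\ell$.

The centraliser in $G_\ell$ of a regular $t(z)$ is $\mathcal T$. Indeed, an element
commuting with $t(z)$ preserves $E$ and the line, and acts on $E$ as
multiplication by some $y\in E^\times$, because $t(z)$ generates the algebra $E$.
In case (O) it is an isometry, so $y\bar y=1$, and $y=z'/\bar z'$ by Hilbert's
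Theorem~90; having determinant $1$, it then fixes the line. Finally, a conjugacy
class meets $\mathcal T$ in at most $N!$ points, since an element of $\mathcal T$
is determined by its ordered list of eigenvalues. The set $Y_\ell$ is stable under
conjugation, so it contains at least
$$
\frac{|\mathcal T\cap Y_\ell|}{2\cdot N!}\cdot\frac{|G_\ell|}{|\mathcal T|}
=\frac{|Y_\ell|}{2\cdot N!}
$$
elements of the given type.
\end{proof}

\subsection{Matrices with a nonsquare entry}

\begin{lemma}\label{entries}
For good $\ell$ and any $i,j$, the entry $g_{ij}$ is a nonsquare for at least
$|Y_\ell|/8$ elements $g\in Y_\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{product}, the $j$-th column $x$ of $g$ is uniformly distributed on
the nonzero vectors (resp.\ the nonzero vectors with a fixed value $Q(x)=c$). This
settles case (L). In case (O), the hyperplane $x_i=0$ contains a nondegenerate
subspace of dimension $N-2\ge3$, and hence a hyperbolic plane. Splitting off this
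plane, we have $Q=ab+Q(w)$, and $x_i$ is a nonzero linear form in $w$ alone. For
each $w$, the equation $ab=c-Q(w)$ has $\ell-1$ or $2\ell-1$ solutions. The
proportion we want is thus at least
$\frac{\ell-1}{2\ell}\cdot\frac{\ell-1}{2\ell-1}\ge\frac18$.
\end{proof}

\section{The main result and its proof}\label{proofs}

In case (O), the Galois group of a separable $f_g$ permutes the $r$ pairs of
roots, so it lies in
$W_{2r}=\{\pm1\}^r\rtimes\mathfrak S_r\subset\mathfrak S_{2r}$. Let $W_{2r}^+$ be
the subgroup of even permutations, which has index $2$. Define
$$
W=\begin{cases}
\mathfrak S_N&\text{in case (L)},\\
W_{2r}^+&\text{in case (O), if $N$ is even and $D$ is a square},\\
W_{2r}&\text{in case (O) otherwise}.
\end{cases}
$$
This is the largest possible Galois group, by the following known fact
(compare~\cite{JKZ} and~\cite{Zy}).

\begin{lemma}\label{upper}
If $g\in G$ and $f_g$ is separable, then its Galois group over $\Q$ lies in $W$.
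\end{lemma}

\begin{proof}
Only the case $W=W_{2r}^+$ needs an argument. For each root $x$, let $e_x$ be the
eigenvector whose first nonzero coordinate is $1$. The Galois group permutes the
$e_x$ as it permutes the roots. Since $B(e_x,e_y)=0$ unless $xy=1$, the Gram
determinant of this basis is
$$
\det\bigl((e_x)_x\bigr)^2\det B=(-1)^r\Bigl(\prod_{\{x,1/x\}}B(e_x,e_{1/x})\Bigr)^2.
$$
The product is Galois invariant, hence rational, and $(-1)^r\det B=2^ND$ is a
square. So $\det((e_x)_x)$ is rational, and the Galois group acts by even
permutations.
\end{proof}

\begin{theorem}\label{main}
There is a $\beta>0$, depending only on $G$, $S$ and $(p_s)$, such that the
following hold for all $\alpha\in G$ and $k\ge1$.
\begin{itemize}
\item[(i)] We have
$$
\PP(f_{X_k}\text{ is reducible or its Galois group is not }W)\le2e^{-\beta k}.
$$
\item[(ii)] Let $\varphi$ be a first order formula of the language of rings in the
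variables $(x_{ij})_{1\le i,j\le N}$. Suppose that for some $\delta>0$ the set
$$
\Lambda_\delta=\bigl\{\ell\notin\Pp:\
|\{g\in Y_\ell:\F_\ell\models\neg\varphi(g)\}|\ge\delta|Y_\ell|\bigr\}
$$
has positive density. Then
\begin{equation}\label{formula}
\PP\bigl(\F_\ell\models\varphi(\rho_\ell(X_k))\text{ for all good }
\ell\in\Lambda_\delta\bigr)\ll e^{-\beta k},
\end{equation}
where the implied constant may also depend on $\delta$ and $\Lambda_\delta$. In
particular
$$
\PP(A\models\varphi(X_k))\ll e^{-\beta k}
$$
whenever $A\models\varphi(g)$ implies $\F_\ell\models\varphi(\rho_\ell(g))$ for
these $\ell$. This is so for every formula built from equations with
$\wedge,\vee,\exists,\forall$.
\end{itemize}
\end{theorem}

\begin{remarks}
The three corrections to the statement in~\cite{J} are forced.

(a) There $W_{2r}$ is claimed for every $Q$. Lemma~\ref{upper} excludes this when
$N$ is even and $D$ is a square, for example when $Q$ is hyperbolic.

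(b) There the last bound is claimed for every $\varphi$, although the argument
given proves~\eqref{formula}. The formula
$\neg\,\exists a\,\exists b\ (a^2+b^2+1=0)$ is true in $A$ and false in every
$\F_\ell$. It satisfies the density hypothesis, yet it holds with probability $1$.

(c) The constant in (ii) cannot be independent of $\varphi$. On $SL(N,\Z)$ take
$\varphi=\bigvee_{|a|\le m}(x_{11}=a)$. Then $\Lambda_{1/2}$ contains all large
primes, but for fixed $k$ the probability tends to $1$ as $m\to\infty$.
\end{remarks}

\subsection{Proof of Theorem~\ref{main}}

Part (ii) is Proposition~\ref{sieve} of the appendix, applied to the good primes
of $\Lambda_\delta$ and the sets
$\Theta_\ell=\{g\in Y_\ell:\F_\ell\models\neg\varphi(g)\}$.

For (i), let $\Lambda$ be the set of good primes, except that in case (O) with $N$
even and $D$ not a square we keep only those with
$\left(\frac D\ell\right)=-1$. By hypothesis or by Dirichlet's theorem, $\Lambda$
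has positive density. The types allowed in Proposition~\ref{types} are the same
for all $\ell\in\Lambda$, and there are finitely many of them. Apply
Proposition~\ref{sieve} to each, with $\delta=1/(2\cdot N!)$. Outside an event of
probability at most $Ce^{-\beta k}$, with $C$ and $\beta$ independent of $\alpha$,
every allowed type is then the type of $\rho_\ell(X_k)$ for some $\ell\in\Lambda$.

Suppose this is so. Then $f_{X_k}$ is separable; let $\Pi\subset W$ be its Galois
group. For each of these $\ell$, reduction modulo a prime above $\ell$ maps the
roots of $f_{X_k}$ bijectively to those of $f_{\rho_\ell(X_k)}$ and commutes with
inversion. A Frobenius element at that prime is thus an element of $\Pi$ of the
corresponding type.

Every partition of $r$ occurs in an allowed type, so the image of $\Pi$ in
$\mathfrak S_r$ meets every conjugacy class. By Jordan's lemma no proper subgroup
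does so, and the image is $\mathfrak S_r$. This settles case (L). In case (O), use
the partition $(1,\dots,1)$, with exactly one negative sign if $W=W_{2r}$ and
exactly two if $W=W_{2r}^+$. This type is allowed. So $\Pi$ contains a change of
one sign (resp.\ two signs), and by conjugation all such changes. They generate
$W\cap\{\pm1\}^r$, whence $\Pi=W$. In all cases $W$ is transitive on the roots, so
$f_{X_k}$ is irreducible.

Finally, if $C>2$, then $\min(1,Ce^{-\beta k})\le2e^{-\beta'k}$ with
$\beta'=\beta\log2/\log C$. \qed

\subsection{Proof of Theorem~\ref{sample}}

The first bound is contained in Theorem~\ref{main}(i). For the second, apply
Proposition~\ref{sieve} to all good primes and the sets of Lemma~\ref{entries},
sum over the $N^2$ entries, and adjust $\beta$ as above. \qed

\section{Appendix: the sieve}

We use a second moment argument, as Lubotzky and Meiri do in~\cite[\S3]{LM},
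following a suggestion of Peled. A set of positive Dirichlet density can have very
long gaps. For this reason we average over products of primes, as in the classical
large sieve.

\begin{proposition}\label{sieve}
Let $\Lambda$ be a set of good primes of positive density, and let $0<\delta\le1$.
For $\ell\in\Lambda$, let $\Theta_\ell\subset Y_\ell$ satisfy
$|\Theta_\ell|\ge\delta|Y_\ell|$. Then, with $\eta$ as in Proposition~\ref{equi},
$$
\PP(\rho_\ell(X_k)\notin\Theta_\ell\text{ for all }\ell\in\Lambda)
\ll\exp\Bigl(-\frac{\eta k}{16(N^2+1)}\Bigr).
$$
The implied constant depends only on $N$, $\eta$, $\delta$ and $\Lambda$.
\end{proposition}

\begin{proof}
Put $L=e^{\eta k/(N^2+1)}$, which we may assume to be large. There is an
$x\in[(\log L)^4,L]$ such that $\Lambda$ contains at least $\sqrt x$ primes up to
$x$. Suppose not, and consider $\sum_{\ell\in\Lambda}\ell^{-s}$ at $s=1+1/\log L$.
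The primes below $(\log L)^4$ contribute $O(\log\log\log L)$. Those in
$[(\log L)^4,L]$ contribute at most $\sum n^{-2}$. Those above $L$ contribute at
most $(s-1)\sum_\ell\ell^{-s}\log\ell=O(1)$. But positive density means that the
sum is $\gg\log\log L$, a contradiction.

Let $j=\lfloor\log L/\log x\rfloor$, so that $1\le j\le x^{1/4}$ and
$\sqrt L\le x^j\le L$. Let $\mathcal D$ be the set of products of $j$ distinct
primes of $\Lambda$ up to $x$. Then $|\mathcal D|\ge(\sqrt x/j)^j\ge x^{j/4}$. Put
$$
\psi_\ell=1-\frac{|Y_\ell|}{|\Theta_\ell|}\mathbf 1_{\Theta_\ell},\qquad
\psi_q=\prod_{\ell\mid q}\psi_\ell.
$$
Each $\psi_\ell$ has mean zero on $Y_\ell$ and is bounded by $1/\delta$. For
distinct $q,q'\in\mathcal D$, some prime divides only one of them, so
$\psi_q\psi_{q'}$ has mean zero on $Y_{\operatorname{lcm}(q,q')}$; also
$\operatorname{lcm}(q,q')\le L^2$. On the event in question every
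$\psi_q(\rho_q(X_k))$ equals $1$. By Proposition~\ref{equi}, its probability is
therefore at most
$$
\EE\Bigl(\frac1{|\mathcal D|}\sum_{q\in\mathcal D}\psi_q(\rho_q(X_k))\Bigr)^2
\le\delta^{-2j}\Bigl(\frac1{|\mathcal D|}+L^{N^2}e^{-\eta k}\Bigr)
\le2\delta^{-2j}x^{-j/4}.
$$
For large $L$ we have $\delta^{-2}\le x^{1/8}$, and the right side is at most
$2x^{-j/8}\le2L^{-1/16}$.
\end{proof}

\end{document}
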